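# A short construction of exponentially growing entire solutions of the phase-separation system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave and Zilio proved that the system $\Delta u=uv^2$, $\Delta v=u^2v$ has a positive entire solution modeled on $\cosh x\sin y$. We give a short, self-contained proof of their theorem in full. The $L^2$ norm of a symmetric solution over one period in $y$ satisfies an ordinary differential inequality, and comparison with one explicit function gives both compactness and the exact growth. The same argument, with one more lemma, proves their other two existence theorems.

## 1. Introduction

We consider the system
$$\Delta u=uv^2,\qquad \Delta v=u^2v,\qquad u,v>0. \tag{1}$$
Berestycki, Lin, Wei and Zhao [1] found a one-dimensional solution with linear growth. Berestycki, Terracini, Wang and Wei [2] constructed planar solutions modeled on $\operatorname{Re}z^d$. Soave and Zilio constructed solutions with exponential growth in [7], and higher-dimensional solutions with algebraic growth in [8].

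The following is the main theorem of [7], Theorem 1.1 there (we use the numbering of the arXiv version). Estimate (2) and the value of $\alpha$ are additions.

**Theorem 1.** *Let $\Phi(x,y)=\cosh x\sin y$. System (1) has a solution $(u,v)\in C^\infty(\mathbb R^2)^2$ with the following properties, where $H(r)=\int_0^{2\pi}(u^2+v^2)(r,y)\,dy$.*

1. *$u$ and $v$ are $2\pi$-periodic in $y$.*
2. *$u$ and $v$ are even in $x$.*
3. *The following symmetries hold:*
$$v(x,y)=u(x,y-\pi),\qquad u(x,\pi-y)=v(x,\pi+y),$$
$$u(x,\tfrac\pi2+y)=u(x,\tfrac\pi2-y),\qquad v(x,\tfrac{3\pi}2+y)=v(x,\tfrac{3\pi}2-y).$$
4. *$u>v$ in $\{\Phi>0\}$ and $v>u$ in $\{\Phi<0\}$.*
5. *$u>\Phi^+$ and $v>\Phi^-$ in $\mathbb R^2$.*
6. *The Almgren quotient*
$$N(r)=\frac1{H(r)}\int_{(0,r)\times(0,2\pi)}\big(|\nabla u|^2+|\nabla v|^2+2u^2v^2\big)$$
*is well defined and nondecreasing for $r>0$, and tends to $1$ as $r\to+\infty$.*
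7. *The limit $\alpha=\lim_{r\to+\infty}e^{-2r}H(r)$ exists and lies in $(0,\infty)$.*

*In fact $\alpha=\pi/4$, and there is a constant $K$ such that*
$$\sqrt\pi\cosh x\le\sqrt{H(x)}\le\sqrt\pi\cosh x+K\cosh(2x/3)\qquad(x\in\mathbb R).\tag{2}$$

Adding dummy variables gives solutions in every dimension $\ge2$.

**The known proof.** The only earlier proof I know is the one in [7], which adapts the method of [2]. It solves the problem on bounded cylinders and passes to the limit, using:

- a parabolic flow, to obtain the sign of $u-v$ (Proposition 3.1);
- two Almgren monotonicity formulae with remainder terms (Proposition 2.4);
- a third monotonicity formula (Lemma 2.8), which rests on an estimate for a nonlinear eigenvalue problem imported from [2, Theorem 5.6];
- a contradiction argument with a rescaled, segregated limit, to obtain compactness (Lemma 3.5);
- a further analysis of the interaction energy, to identify the limit of $N$ (Lemma 3.7).

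**What is new.** We keep the bounded cylinders but estimate the solutions differently. An elementary inequality on the circle shows that $\rho=\sqrt H$ satisfies
$$\rho''\ge\rho-L\rho^{2/3}\qquad\text{wherever }\rho\ge1.$$
The right-hand side of (2) is a strict supersolution of the corresponding equation, so it bounds $\rho$ on every cylinder. This one comparison replaces the last three items above. Exchanging $u$ and $v$ where they are in the wrong order replaces the parabolic flow. Of the monotonicity formulae, the proof of Theorem 1 retains only the convexity of $\log\rho$, which is itself an assertion of item 6.

Section 2 contains the whole proof of Theorem 1. Section 3 obtains the other existence results of [7], Theorems 1.5 and 1.8, from the same construction. The blow-down result [7, Theorem 1.9] is independent of these and is not discussed. We assume only textbook facts about Sobolev spaces and linear elliptic equations [4].

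**Credit.** The approximating problems, the step from $u\ge v$ to $u-v\ge\Phi$, and the conservation law in Lemma 4 come from [2, 7]. Lemma 1 is an elementary substitute for [2, Theorem 5.6], with a weaker error term. Its first step is the familiar trick of Modica and Mortola [5]. The use of differential inequalities for cross-sectional $L^2$ norms goes back to Carleman [3].

## 2. Proof of Theorem 1

### Notation

The lemmas are no harder for $k\ge2$ components, so we state them in that form. For Theorem 1, take $k=2$ and $U=(u,v)$ throughout.

Let $S=\mathbb R/k\pi\mathbb Z$. For a function $u(x,y)$ with $y\in S$, put
$$u_i(x,y)=u\big(x,y-(i-1)\pi\big),\qquad U=(u_1,\dots,u_k).$$
We call $u$ a *solution* if it is smooth and
$$\Delta u_i=u_i\sum_{j\ne i}u_j^2,\qquad u_i>0\qquad(i=1,\dots,k).\tag{3}$$
By translation, it suffices to check this for $i=1$. Define the following functions of $x$ by integrating in $y$:
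$$H=\rho^2=\int_S|U|^2,\qquad P=\int_S|\partial_xU|^2,\qquad W=\int_S\sum_{i<j}u_i^2u_j^2,\qquad Q=\int_S|\partial_yU|^2+2W,$$
with $\rho\ge0$.

For a solution, (3) and an integration by parts in $y$ give
$$\tfrac12H''=P+Q.\tag{4}$$
We have $\frac12H''=\rho\rho''+\rho'^2$ and $\rho\rho'=\int_SU\cdot\partial_xU$. Hence the Cauchy–Schwarz inequality gives
$$\rho'^2\le P,\qquad \rho\rho''\ge Q.\tag{5}$$

### Step 1. An inequality on the circle

**Lemma 1.** *For every nonnegative $u\in C^1(S)$,*
$$\rho\le Q^{1/2}+k\sqrt\pi\,\big(Q^{1/3}+Q^{1/4}\big).$$

*Proof.* Let $z=\min(u_1,u_2)$ and $m=\max_Sz$. The function $z$ is Lipschitz and $\int_S(z_y^2+z^4)\le Q$. In particular $\min z\le Q^{1/4}$. Integrating along both arcs from a minimum point of $z$ to a maximum point gives
$$m^3-(\min z)^3\le\frac32\int_Sz^2|z_y|\le\frac34\,Q .$$
Hence $m\le Q^{1/3}+Q^{1/4}$.

By the definition of $m$, the open set $\{u>m\}$ never contains both $y$ and $y-\pi$. Its components are therefore arcs of length at most $\pi$, and $u-m$ vanishes at their endpoints. Wirtinger's inequality on each arc gives $\|(u-m)^+\|_2\le\|u_y\|_2$. Since $0\le u\le(u-m)^++m$,
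$$\rho=\sqrt k\,\|u\|_2\le\sqrt k\,\|u_y\|_2+k\sqrt\pi\,m\le Q^{1/2}+k\sqrt\pi\,m.\qquad\square$$

Put $L=4k\sqrt\pi$. If $\rho\ge1$ and $Q\le\rho^2$, the lemma gives $\rho-Q^{1/2}\le\frac L2\rho^{2/3}$. Multiplying by $\rho+Q^{1/2}\le2\rho$ yields $Q\ge\rho^2-L\rho^{5/3}$. This last inequality is trivial if $Q>\rho^2$. So by (5), every solution satisfies
$$\frac{\rho''}{\rho}\ge1-L\rho^{-1/3}\qquad\text{wherever }\rho\ge1.\tag{6}$$

### Step 2. Solutions on bounded cylinders

Let $g(x)=A\cosh(x-a)$ with $A>0$. For Theorem 1 we need only $A=1$ and $a=0$. For $R>a$, let $I=(2a-R,R)$ and $\Omega=I\times S$, and set
$$\psi(x,y)=\begin{cases}g(x)\sin y,&0\le y\le\pi,\\0,&\pi\le y\le k\pi.\end{cases}$$
Let $\mathcal A$ be the set of $u\in\psi+H^1_0(\Omega)$ that are invariant under the two reflections $x\mapsto2a-x$ and $y\mapsto\pi-y$. It contains $\psi$. Define
$$J(u)=\int_\Omega\Big(|\nabla U|^2+\sum_{i<j}u_i^2u_j^2\Big).$$

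**Lemma 2.** *The functional $J$ has a minimizer in $\mathcal A$ that is a solution in $\Omega$. If $k=2$, it can be chosen so that, with $v=u_2$,*
$$u-v\ge g(x)\sin y\qquad\text{in }D=I\times(0,\pi).\tag{7}$$

*Proof.* A minimizer exists by the direct method. Replacing $u$ by $|u|$ makes it nonnegative.

We check that every nonnegative minimizer is a solution; this is an instance of symmetric criticality [6]. The first variation of $J$ in a direction $\varphi\in H_0^1(\Omega)$ is
$$2k\int_\Omega(\nabla u\cdot\nabla\varphi+Vu\varphi),\qquad V=u_2^2+\dots+u_k^2 .$$
Both $u$ and $V$ are invariant under the two reflections, since $y\mapsto\pi-y$ permutes $u_2,\dots,u_k$. So the first variation is unchanged when $\varphi$ is averaged over the four-element group they generate. By minimality it therefore vanishes for every $\varphi$, that is, $\Delta u=Vu$. In two dimensions $H^1(\Omega)\subset L^p(\Omega)$ for all $p<\infty$, so interior regularity makes $u$ smooth. The strong maximum principle gives $u>0$.

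Now let $k=2$. The symmetry and periodicity of $u$ give $u=v$ on $y=0$ and on $y=\pi$. Hence
$$\tilde u=\begin{cases}\max(u,v),&0\le y\le\pi,\\ \min(u,v),&\pi\le y\le2\pi\end{cases}$$
lies in $H^1(\Omega)$. It has the same boundary values and symmetries as $u$, so $\tilde u\in\mathcal A$. At every point the pair $(\tilde u_1,\tilde u_2)$ is a permutation of $(u,v)$, and the same holds almost everywhere for the gradients. Thus $J(\tilde u)=J(u)$, and $\tilde u$ is also a nonnegative minimizer, hence a solution.

We may therefore assume $u\ge v$ in $D$. Then $w=u-v-g(x)\sin y$ belongs to $H^1_0(D)$ and satisfies $-\Delta w=uv(u-v)\ge0$. The weak maximum principle gives (7). $\square$

### Step 3. The uniform bound

Put $c=\sqrt{k\pi/2}$. Since $H^1(\Omega)\subset C(\bar I;L^2(S))$, the function $\rho$ of any $u\in\mathcal A$ is continuous on $\bar I$. It equals $cg$ at both endpoints.

**Lemma 3.** *There is a constant $K$, depending only on $k$, such that if $g(x)\le2e^{|x|}$ on $I$, then the solution of Lemma 2 satisfies*
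$$\rho(x)\le b(x):=c\,g(x)+K\cosh(2x/3)\qquad(x\in I).$$

*Proof.* Choose $K\ge c$ so large that $\frac5{18}K>L(3K)^{2/3}$. Then $1\le b\le3Ke^{|x|}$. Since $g''=g$,
$$b-b''=\tfrac59K\cosh(2x/3)\ge\tfrac5{18}Ke^{2|x|/3}>Lb^{2/3}.$$
Suppose that $M=\max_{\bar I}\rho/b>1$. The maximum is then attained at an interior point. At that point $\rho=Mb>b\ge1$ and $\rho''\le Mb''$, so
$$\frac{\rho''}\rho\le\frac{b''}b<1-Lb^{-1/3}<1-L\rho^{-1/3}.$$
This contradicts (6). $\square$

### Step 4. Logarithmic convexity

**Lemma 4.** *If a solution is even about $x=a$, then $Q-W\ge P$ and $\log\rho$ is convex.*

*Proof.* Integrating by parts in $y$,
$$(Q-W-P)'=2\sum_i\int_S\partial_xu_i\,\Big(-\Delta u_i+u_i\sum_{j\ne i}u_j^2\Big)=0 .$$
Since $P(a)=0$ and $Q\ge W$, the constant $Q-W-P$ is nonnegative. By (5), $\rho\rho''\ge Q\ge P\ge\rho'^2$. $\square$

### Step 5. Conclusion

Take $k=2$ and $g=\cosh x$, and let $u^R$ be the solution of Lemma 2 on $(-R,R)\times S$. By Lemma 3, these functions are bounded in $L^2_{\rm loc}$ as $R\to\infty$. They are positive and subharmonic, so the mean value inequality bounds them in $L^\infty_{\rm loc}$. By interior elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a function $u\ge0$.

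The pair consisting of $u$ and $v(x,y)=u(x,y-\pi)$ solves the equations in (1) on $\mathbb R^2$. It satisfies items 1 and 2, the upper bound in (2), and $u(x,\pi-y)=u(x,y)$. The last identity gives item 3.

By (7), $u-v\ge\Phi$ in $\{\Phi>0\}$. Translating by $\pi$ gives $v-u\ge-\Phi$ in $\{\Phi<0\}$. In particular neither function vanishes identically, so $u,v>0$ by the strong maximum principle. Items 4 and 5 follow.

Item 5 gives $H(x)\ge\int_0^{2\pi}\Phi^2\,dy=\pi\cosh^2x$. This completes (2), which implies item 7 with $\alpha=\pi/4$.

Finally, $H>0$ and $H'(0)=0$, so (4) gives
$$N(r)=\frac1{H(r)}\int_0^r(P+Q)=\frac{H'(r)}{2H(r)}=(\log\rho)'(r).$$
This is nondecreasing by Lemma 4. By (2), the convex function $\log\rho(r)-r$ is bounded on $[0,\infty)$, so its derivative $N-1$ tends to $0$. This proves item 6, and Theorem 1. $\blacksquare$

## 3. The model $e^x\sin y$, and more components

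**Theorem 2.** *Let $k\ge2$, and let $(G,\ell)$ be either $(\cosh x,\,0)$ or $(e^x,\,-\infty)$. System (3) has a smooth solution $U$ on $\mathbb R^2$ that is $k\pi$-periodic in $y$, satisfies*
$$u_{i+1}(x,y)=u_i(x,y-\pi),\qquad u_1(x,\tfrac\pi2+y)=u_1(x,\tfrac\pi2-y)$$
*(indices mod $k$), and has the following properties.*

*(a) For $r>\ell$, the energy*
$$E(r)=\int_{(\ell,r)\times S}\Big(|\nabla U|^2+2\sum_{i<j}u_i^2u_j^2\Big)$$
*is finite. The quotient $E/H$ is nondecreasing and tends to $1$ as $r\to+\infty$.*

*(b) The limit $\lim_{r\to+\infty}e^{-2r}H(r)$ exists and lies in $(0,\infty)$.*

*(c) If $G=\cosh x$, then $U$ is even in $x$. If $G=e^x$, then $H(r)\to0$ as $r\to-\infty$.*

*(d) If $k=2$, then items 1, 3, 4 and 5 of Theorem 1 hold with $G(x)\sin y$ in place of $\Phi$, and $H(r)/G(r)^2\to\pi$ as $r\to+\infty$.*

The case $G=e^x$ contains Theorems 1.5 and 1.8 of [7]. (The factor $e^{-2r}$ is missing from the statement of Theorem 1.8 in the arXiv version, but appears in its proof.) The case $G=\cosh x$, $k\ge3$ is only sketched there, in a remark at the end of Section 5.

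For $k\ge3$, estimate (7) is not available to prevent the limit from vanishing. For this reason [7] uses a different construction, a limit of the algebraically growing solutions of [2] as their degree tends to infinity. The next lemma makes that unnecessary. Inequality (8) in its proof is contained in [7, Proposition 2.4]; the new point is the lower bound it implies.

**Lemma 5.** *The solution of Lemma 2 satisfies $\rho(x)\ge e^{x-R-1/2}\rho(R)$ for $a\le x\le R$.*

*Proof.* On $[a,R)$ let
$$N=\frac{\rho'}\rho=\frac1H\int_a^x(P+Q),\qquad n=\frac1H\int_a^x(P+Q-W).$$
Then $0\le n\le N$, and $n$ extends continuously to $x=R$. By Lemma 4 and (5), $P+Q-W\ge2P\ge2N^2H$. Since $H'=2NH$, it follows that
$$n'\ge2N(N-n)\ge0.\tag{8}$$
The translates $\psi_i$ satisfy $\psi_i\psi_j=0$ for $i\ne j$, so
$$J(\psi)=c^2\int_I(g'^2+g^2)=2c^2g(R)g'(R)\le2H(R).$$
By minimality, $n(R)=J(u)/(2H(R))\le1$. Hence $0\le n\le1$ throughout.

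Where $N>1$, (8) now gives $n'\ge2(N-1)$. Where $N\le1$, the same inequality holds because $n'\ge0$. Integrating $N\le1+n'/2$ from $x$ to $R$ gives
$$\log\rho(R)-\log\rho(x)\le R-x+\tfrac12.\qquad\square$$

*Proof of Theorem 2.* For $R>0$, apply Lemma 2 with the following data.

- If $G=\cosh x$, take $a=0$ and $g=G$.
- If $G=e^x$, take $a=-R$ and $g=2e^{-R}\cosh(x+R)=e^x+e^{-2R-x}$, as in [7].

In both cases $g\le2e^{|x|}$ and $g(R)\ge e^R/2$. As $R\to\infty$, the intervals $I$ exhaust $\mathbb R$ and $g\to G$ locally uniformly.

As in Step 5, Lemma 3 gives a subsequence converging in $C^\infty_{\rm loc}$. The limit is nonnegative, solves the equations in (3), and has the stated symmetries. By Lemmas 3 and 5 it satisfies
$$\tfrac c2\,e^{x-1/2}\le\rho(x)\le c\,G(x)+K\cosh(2x/3)\qquad(x\ge0).\tag{9}$$
It is therefore positive, by the strong maximum principle.

By Lemma 4, $\log\rho$ is a pointwise limit of convex functions, so it is convex on $\mathbb R$. By (9), the convex function $\log\rho(r)-r$ is bounded on $[0,\infty)$. It thus has a finite limit at $+\infty$, and its derivative tends to $0$. This proves (b). It also proves (a), once we know that $E=H'/2$.

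If $G=\cosh x$, the limit is even in $x$, and $E=H'/2$ follows from (4).

Suppose $G=e^x$. By (4), each approximation has $H'\ge0$ on $[-R,R)$. So in the limit $H$ is positive, nondecreasing and convex on $\mathbb R$, which forces $H'(x)\to0$ as $x\to-\infty$. Integrating (4) gives
$$E(r)=\int_{-\infty}^r(P+Q)=\tfrac12H'(r)<\infty .$$
In particular $Q(x_j)\to0$ along some sequence $x_j\to-\infty$. Lemma 1 gives $H(x_j)\to0$, and monotonicity gives $H(r)\to0$ as $r\to-\infty$. This completes (a) and (c).

Finally let $k=2$. Passing to the limit in (7) gives $u-v\ge G(x)\sin y$ for $0<y<\pi$. Items 1, 3, 4 and 5, and the bound $\rho\ge\sqrt\pi\,G$, follow as in Step 5. Together with (9), this proves (d). $\blacksquare$
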